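\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\mc{\mathcal}
\def\tr{\mathrm{tr}\,}
\def\Tr{\mathrm{Tr}\,}

\begin{document}
\begin{center}
\Large{\textbf{General $AdS_5\times\Sigma$ solutions of maximal 7D gauged supergravity and field theory duals of $N=1$ disks}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify supersymmetric $AdS_5\times\Sigma$ solutions with a non-constant warp factor in maximal seven-dimensional gauged supergravity, for every $CSO(p,q,5-p-q)$ gauge group. All fourteen scalars and ten vectors are kept, and no isometry of $\Sigma$ is assumed. The general solution is governed by one first-order ordinary differential equation for a $4\times4$ matrix. For $SO(5)$ gauge group, we prove that every such solution with closed $\Sigma$ is locally the known two-charge spindle. We also prove the existence of new $N=1$ disks with up to three complex charged scalars, which can break all continuous gauge symmetries. We then propose that the two-charge $N=1$ disks are dual to Argyres--Douglas theories deformed by a superpotential linear in a Coulomb branch operator. The central charge, the dimension of a wrapped M2-brane and the allowed range of the flux agree with this proposal. It implies a duality between different deformed Argyres--Douglas theories, whose 't Hooft anomalies we match exactly at finite rank after including singlet fields.
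\end{abstract}

\section{Introduction}
M5-branes wrapped on a spindle \cite{FGMS} or on a topological disk \cite{BBMN} give rise to $AdS_5\times\Sigma$ solutions in which supersymmetry is not preserved by the usual topological twist. The disks with sixteen supercharges are dual to $N=2$ superconformal field theories (SCFTs) of Argyres--Douglas type \cite{BBMN,punct}.

Less is known about disks with eight supercharges. Examples were found in half-maximal gauged supergravity in \cite{KN}. Nuchino and Karndumri \cite{NK} recently obtained disks in the maximal theory with $SO(5)$, $SO(4,1)$ and $SO(3,2)$ gauge groups, for two $U(1)$ charges that are equal or opposite, or of which one vanishes. They left open the general solution and the dual SCFTs. For $SO(5)$, Kim and Kim \cite{KK} had constructed the disk with two independent charges and computed its central charge. They found that $a$-maximization of the reduced M5-brane anomaly does not reproduce it, and they did not identify the dual theory.

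The widest ansatz studied so far appears to be that of Bomans, Couzens, Lee and Ning \cite{BCLN}, which is based on the bubbling solutions of \cite{bubble}. It adds two charged scalars to the $U(1)^2$ truncation of the $SO(5)$ theory and assumes a rotational isometry. Within this ansatz they excluded spindles with charged scalars and found $N=2$ disks numerically. The boundary condition relevant to $N=1$ disks was not analyzed there.

In this work we drop the truncation and the isometry assumption, and we allow any $CSO(p,q,5-p-q)$ gauge group. We find that every supersymmetric $AdS_5\times\Sigma$ solution with a non-constant warp factor is given locally by \eqref{sol} and \eqref{ode} below. From this form we determine the gauge groups in which the surface can close off, prove the uniqueness of the spindle in the full $SO(5)$ theory, and construct $N=1$ disks with charged scalars. These results are derived analytically.

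We also propose field theory duals for the disks of \cite{KK}. The theories in question belong to the class of $N=1$ deformations studied in \cite{Giacomelli,XY,XieYan}. To our knowledge, their relation to disks and the anomaly identity \eqref{triality} are new. The holographic identification is a conjecture, for which we give several quantitative tests.

Section \ref{sugra} fixes our conventions. The BPS equations are solved in section \ref{local}, and regular solutions are studied in section \ref{regular}. Section \ref{dual} deals with the dual SCFTs, and section \ref{conclusion} lists what remains open. The field equations are verified in the appendix.

\section{$N=4$ gauged supergravity in seven dimensions}\label{sugra}
The $CSO(p,q,5-p-q)$ gaugings are specified by a non-zero symmetric $5\times5$ matrix $Y$ with $p$ eigenvalues $+1$, $q$ eigenvalues $-1$, and the rest zero \cite{SW}. The scalars are described by an $SL(5)/SO(5)$ representative ${\mc V_M}^i$ and the vectors by an antisymmetric matrix $A^{MN}$. In matrix notation,
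\begin{gather}
P+Q=\mc V^{-1}(d+YA)\mc V,\qquad T=\mc V^{-1}Y\mc V^{-T},\qquad \mc T=\tr T,\nonumber\\
F=dA+A\wedge YA,\qquad \mc F_{\mu\nu}=\mc V^TF_{\mu\nu}\mc V,
\end{gather}
with $P$ symmetric and $Q$ antisymmetric. The symmetries of $AdS_5$ forbid three- and four-form field strengths, so we omit the tensor fields.

We use the normalization of \cite{PPvN} as written in \cite{GKW}, with $m=1$, $A=2B$ and $\delta_{MN}$ replaced by $Y_{MN}$. The $AdS_7$ vacuum of the $SO(5)$ theory then has radius $2$. Up to topological terms, the Lagrangian is
\begin{equation}
e^{-1}\mc L=R-\tr P_\mu P^\mu+\tfrac18\tr\mc F_{\mu\nu}\mc F^{\mu\nu}+\tfrac12\mc T^2-\tr T^2 .\label{lag}
\end{equation}
The fermions transform as
\begin{align}
\delta\psi_\mu&=D_\mu\epsilon+\tfrac1{20}\mc T\gamma_\mu\epsilon-\tfrac1{80}({\gamma_\mu}^{\nu\rho}-8\delta_\mu^\nu\gamma^\rho)\mc F^{ij}_{\nu\rho}\Gamma_{ij}\epsilon,\\
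\delta\lambda_i&=\tfrac12\left(\gamma^\mu P_{\mu ij}+T_{ij}-\tfrac15\mc T\delta_{ij}\right)\Gamma^j\epsilon+\tfrac1{32}\gamma^{\mu\nu}\mc F^{kl}_{\mu\nu}\left(\Gamma_{kl}\Gamma_i-\tfrac15\Gamma_i\Gamma_{kl}\right)\epsilon,
\end{align}
where $\Gamma_i$ are $SO(5)$ gamma matrices and $D=\nabla+\frac14Q_{ij}\Gamma^{ij}$. The overall sign of $Y$ is a convention, since these equations are invariant under $(Y,A,\gamma_\mu)\to-(Y,A,\gamma_\mu)$.

\section{General $AdS_5\times\Sigma$ solutions}\label{local}
We take
\begin{equation}
ds_7^2=e^{2U}ds^2_{AdS_5}+(e^1)^2+(e^2)^2,\qquad \mc V^TF\mc V=\mc F\,e^1\wedge e^2 .
\end{equation}
The $AdS_5$ metric has unit radius. The frame $e^\alpha$ and the fields $U$, $\mc V$ and $A$ on $\Sigma$ are arbitrary.

\subsection{Analysis of the BPS equations}
We write $\gamma_m=\rho_m\otimes\sigma_3$ and $\gamma_\alpha=1\otimes\sigma_\alpha$. The supersymmetry parameter is $\vartheta\otimes\chi$ plus its symplectic Majorana conjugate, where $\nabla_m\vartheta=\frac12\rho_m\vartheta$ on $AdS_5$ and $\chi=(\chi_+,\chi_-)$ is a pair of $SO(5)$ spinors on $\Sigma$. Define
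\begin{equation}
\mathbf F=\tfrac12\mc F_{ij}\Gamma^{ij},\qquad \widehat P=P+2\,dU,\qquad G=2e^{-U}-\tfrac i2\mc F .
\end{equation}
The conditions $\delta\psi_m=0$, $\delta\psi_\alpha=0$ and $\delta\lambda_i=0$ become
\begin{align}
\left[e^{-U}\sigma_3+\sigma^\alpha\partial_\alpha U+\tfrac1{10}(\mc T-i\sigma_3\mathbf F)\right]\chi&=0,\label{A}\\
D_\alpha\chi+\sigma_\alpha\left(\tfrac1{20}\mc T+\tfrac i5\sigma_3\mathbf F\right)\chi&=0,\label{B}\\
\left(\sigma^\alpha\widehat P_\alpha+T+\sigma_3G\right)_{ij}\Gamma^j\chi&=0.\label{C}
\end{align}
To obtain \eqref{C} we used $[\mathbf F,\Gamma_i]=-2\mc F_{ij}\Gamma^j$ and eliminated $(\mc T-i\sigma_3\mathbf F)\chi$ with \eqref{A}.

\paragraph{Factorization of the spinor.}
The product form of $\chi$ is usually part of the ansatz, but it can be derived. Let $\langle\,,\rangle$ be the symplectic form on $SO(5)$ spinors. The form $\langle\cdot,\Gamma^i\cdot\rangle$ is antisymmetric and $\langle\cdot,\Gamma^{ij}\cdot\rangle$ is symmetric. The six components of $\chi_+\wedge\chi_-$ are
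\begin{equation}
\beta=\langle\chi_-,\chi_+\rangle,\qquad v^i=\langle\chi_-,\Gamma^i\chi_+\rangle .
\end{equation}
In \eqref{A} and \eqref{C} we pair the upper component with $\chi_-$ and the lower one with $\chi_+$. The terms containing $\sigma^\alpha$ then drop out. The sum of the two relations obtained from \eqref{A} is $2e^{-U}\beta=0$. The same operation with $\Gamma^i$ inserted gives
\begin{equation}
\left(2e^{-U}-\tfrac i5\mc F\right)v=0 .
\end{equation}
Equation \eqref{C} gives $(T\pm G)v=0$, so that $(2e^{-U}-\frac i2\mc F)v=0$. Hence $v=0$, and $\chi_+$ and $\chi_-$ are proportional.

If one of $\chi_\pm$ vanishes on an open set, \eqref{A} gives $dU=0$ there. This is the branch of the topological twist \cite{twist}, which we do not consider. Where both are non-zero, local $SO(5)$ and frame rotations bring the spinor to the form
\begin{equation}
\chi=\begin{pmatrix}\eta_+\\ \eta_-\end{pmatrix}\otimes n,\qquad \eta_\pm>0,\qquad \frac{\eta_+}{\eta_-}=\tan\frac\theta2,\qquad \Gamma_{12}n=\Gamma_{34}n=in,
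\end{equation}
with $n$ constant.

Let $\xi_i$ be the standard basis of $\mathbb R^5$. Let $J$ be the complex structure on the first four directions with $J_{12}=J_{34}=1$, extended by $J\xi_5=0$. The line through $n$ is preserved by the subalgebra $u(2)\subset so(5)$ commuting with $J$. Equations \eqref{A} and \eqref{B} therefore require $\mc F,Q\in u(2)$. They involve only
\begin{equation}
\mathsf f=\mc F_{12}+\mc F_{34},\qquad \mathsf q=Q_{12}+Q_{34}.
\end{equation}

\paragraph{The gravitino equations.}
Equation \eqref{A} is now equivalent to
\begin{equation}
\partial_2U=0,\qquad \partial_1U=-\tfrac1{10}\mc T\sin\theta,\qquad \mathsf f=\mc T\cos\theta-10e^{-U}.\label{A2}
\end{equation}
The real and imaginary parts of \eqref{B} are
\begin{equation}
d\eta_\pm=-\left(\tfrac1{20}\mc T\pm\tfrac15\mathsf f\right)\eta_\mp e^1,\qquad \mathsf q\pm\omega^{12}=\mp2(\partial_1\ln\eta_\pm)\,e^2 .\label{B2}
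\end{equation}
Together with \eqref{A2}, they give $\eta_+^2+\eta_-^2\propto e^U$ and
\begin{equation}
d\theta=\left(4e^{-U}-\tfrac12\mc T\cos\theta\right)e^1,\qquad \mathsf q=-\frac{\partial_1\theta}{\sin\theta}\,e^2 .\label{B3}
\end{equation}
They also give $\omega^{12}=-\partial_1\ln(\eta_+\eta_-)\,e^2$, which says that $e^1$ and $e^2/(\eta_+\eta_-)$ are closed. We define
\begin{equation}
x=\tfrac12e^{5U}\cos\theta,\qquad s=\sin^2\theta .
\end{equation}
Given \eqref{A2}, the equation for $\theta$ is equivalent to $dx=-2e^{4U}\sin\theta\,e^1$. There are thus local coordinates $(x,z)$ in which
\begin{equation}
e^1=-\frac{dx}{2e^{4U}\sin\theta},\qquad e^2=\tfrac12e^U\sin\theta\,dz,\label{frame}
\end{equation}
and $U$ and $\theta$ depend only on $x$.

\paragraph{The spin-$\frac12$ equations.}
We have $w_j\Gamma^jn=0$ if and only if $w_1+iw_2=w_3+iw_4=w_5=0$. Equation \eqref{C} is therefore equivalent to
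\begin{equation}
\sin\theta\,\widehat P_1\zeta=-(T-\cos\theta\,G)\zeta,\qquad i\sin\theta\,\widehat P_2\zeta=(G-\cos\theta\,T)\zeta\label{C2}
\end{equation}
for the three vectors $\zeta=\xi_5$, $\xi_1+i\xi_2$ and $\xi_3+i\xi_4$.

For the real vector $\xi_5$, the two sides of the second equation must vanish separately. Hence $\cos\theta\neq0$ and
\begin{equation}
T\xi_5=\frac{e^{4U}}x\,\xi_5,\qquad \widehat P\xi_5=\frac{dx}{2x}\,\xi_5 .\label{five}
\end{equation}
In particular, $T$ and $\widehat P$ are block diagonal. We fix the overall sign of $Y$ so that $x>0$.

Let $\tau$ be the $4\times4$ block of $e^{-4U}T$. We split it as
\begin{equation}
\tau=\tau_h+\tau_c,\qquad \tau_h=\tfrac12(\tau-J\tau J),\qquad \tau_c=\tfrac12(\tau+J\tau J).
\end{equation}
The part $\tau_h$ commutes with $J$. The part $\tau_c$ anticommutes with $J$ and contains three complex charged scalars.

The other two vectors $\zeta$ obey $J\zeta=i\zeta$, so \eqref{C2} turns into equations between real $4\times4$ matrices. The second of them reads
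\begin{equation}
\sin\theta\,\widehat P_2J=2e^{-U}-\tfrac12\mc FJ-e^{4U}\cos\theta\,\tau .
\end{equation}
The part commuting with $J$ is antisymmetric on the left and symmetric on the right, so it vanishes on both sides. This fixes $\mc F$, and the remaining equations fix $\widehat P$. Using \eqref{frame}, we find on the $4\times4$ block
\begin{equation}
\mc F=-4e^{-U}(1-x\tau_h)J,\qquad \widehat P=\tfrac12\left(\tau_h+\frac{\tau_c}s\right)dx+x\tau_cJ\,dz .\label{FP}
\end{equation}

\subsection{Integration of the BPS equations}
Set $\widehat{\mc V}=e^{2U}\mc V$ and $\Lambda=x\,\widehat{\mc V}^{-T}J\,\widehat{\mc V}^{-1}$. Since $Q$ commutes with $J$, equation \eqref{FP} gives
\begin{equation}
D\Lambda=\widehat{\mc V}^{-T}\left(J\,dx-x\{\widehat P,J\}\right)\widehat{\mc V}^{-1}=\widehat{\mc V}^{-T}(1-x\tau_h)J\,\widehat{\mc V}^{-1}dx .
\end{equation}
Comparison with $\mc F$ shows that $F=D\Lambda\wedge dz$. The connection $A-\Lambda\,dz$ is therefore flat, and we can choose the gauge $A=\Lambda\,dz$. In this gauge,
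\begin{equation}
\widehat{\mc V}^{-1}d\widehat{\mc V}=\widehat P_x\,dx+Q',\qquad Q'=Q-x\tau_hJ\,dz\in u(2).
\end{equation}
The antisymmetric part of the Maurer--Cartan equation shows that $Q'$ is flat, so it can be removed by a local $U(2)$ rotation. By \eqref{B3}, $\mathsf q=\frac12(x\,\tr\tau-3)dz$, and this rotation multiplies $\chi$ by $e^{-3iz/4}$.

Now $\widehat{\mc V}$ depends only on $x$, and $\widehat P_x$ is block diagonal. By \eqref{five}, a constant $SL(5)$ transformation gives $Y=\mathrm{diag}(Y_4,1)$ and $\widehat{\mc V}=\mathrm{diag}(V,\sqrt x)$. Finally, $\det\mc V=1$ determines $U$.

\emph{Every supersymmetric $AdS_5\times\Sigma$ solution with $\chi_\pm\neq0$, and in particular every one with $dU\neq0$, is locally equivalent to}
\begin{gather}
ds_7^2=e^{2U}\left[ds^2_{AdS_5}+\frac{dx^2}{4e^{10U}s}+\frac s4\,dz^2\right],\qquad e^{10U}=\sqrt x\,\det V,\nonumber\\
\mc V=e^{-2U}\mathrm{diag}(V,\sqrt x),\qquad A=x\,V^{-T}JV^{-1}dz,\label{sol}
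\end{gather}
\emph{where the real $4\times4$ matrix $V(x)$ satisfies}
\begin{equation}
\frac{dV}{dx}=\frac12V\left(\tau_h+\frac{\tau_c}s\right),\qquad \tau=V^{-1}Y_4V^{-T},\qquad s=1-\frac{4x^{3/2}}{\det V}.\label{ode}
\end{equation}

Conversely, any solution of \eqref{ode} with $0<s<1$ reproduces \eqref{frame}, \eqref{five} and \eqref{FP}, with $Q=x\tau_hJ\,dz$. The traces of $\widehat P$ and $\mc FJ$ give \eqref{A2}, and \eqref{B} is then solved by
\begin{equation}
\chi=e^{\frac U2-\frac{3iz}4}\begin{pmatrix}\sin\frac\theta2\\ \cos\frac\theta2\end{pmatrix}\otimes n .\label{spinor}
\end{equation}
The field equations also hold, as shown in the appendix. Every $CSO(p,q,5-p-q)$ gauging thus has local $AdS_5$ solutions with at least eight supercharges.

With a dot denoting $d/dx$, equation \eqref{ode} implies
\begin{equation}
\dot\tau_h=-\tau_h^2-\frac{\tau_c^2}s,\qquad \dot\tau_c=-\frac{1+s}{2s}\{\tau_h,\tau_c\},\qquad x\dot s=-\tfrac12(1-s)(3-x\,\tr\tau).\label{tau}
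\end{equation}

For $\tau_c=0$ we can take $Y_4=\mathrm{diag}(\kappa_1,\kappa_1,\kappa_2,\kappa_2)$ with $\kappa_i\in\{0,\pm1\}$. The solution is then
\begin{gather}
V^2=\mathrm{diag}(h_1,h_1,h_2,h_2),\qquad h_i=\kappa_ix+q_i,\nonumber\\
A^{12}=\frac x{h_1}dz,\qquad A^{34}=\frac x{h_2}dz .\label{abelian}
\end{gather}
For $\kappa_i=1$ and $x=y^2$, this is the local solution of \cite{FGMS,KK}. The charges $a_i$ of \cite{NK} are proportional to $q_i$, so \eqref{abelian} solves the system considered there for arbitrary $a_1$ and $a_2$. A general diagonal $V$ with $Y_4=1$ gives $s\,h_i\ddot h_i=1-\dot h_i^2$, where $h_1=V_{11}V_{22}$ and $h_2=V_{33}V_{44}$. These are the equations of \cite{BCLN}.

\section{Regular solutions}\label{regular}
By a center we mean a smooth or orbifold point of $\Sigma$ at which the $z$-circle shrinks, so that $s\to0$. The part of $P_1$ that anticommutes with $J$ is $-e^{4U}\tau_c/\sin\theta$. It follows that
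\begin{equation}
\tr\tau_c^2\le s\,e^{-8U}\,\tr P_\alpha P^\alpha,\label{bound}
\end{equation}
and $\tau_c$ vanishes at a center.

The matrix $Y_4$ is then congruent to a matrix commuting with $J$, so its numbers of positive and of negative eigenvalues are both even. Consequently, \emph{no solution has a center when $p+q$ is even}. This excludes disks and spindles for $CSO(4,0,1)$, $CSO(3,1,1)$ and $CSO(2,2,1)$ in the untruncated theory. From now on we consider $SO(5)$ gauge group, for which $\tau$ and $\tau_h$ are positive definite.

\subsection{Spindles and defects in $SO(5)$ gauge group}
From \eqref{tau} we obtain
\begin{equation}
\frac d{dx}\tr\tau_c^2=-\frac{2(1+s)}s\,\tr(\tau_h\tau_c^2)\le0 .\label{mono}
\end{equation}
Let $\Sigma$ be a compact orbifold without boundary. Start at any point with $s>0$ and follow the unit vector field dual to $e^1$. Along this curve $x$ decreases at the rate $2e^{4U}\sqrt s$. Since $x$ is bounded, $s$ takes arbitrarily small values on the curve. By \eqref{bound}, so does $\tr\tau_c^2$. By \eqref{mono}, $\tr\tau_c^2$ cannot decrease along the curve, so it vanishes at the starting point.

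Therefore, \emph{every supersymmetric solution of the full $SO(5)$ theory with closed $\Sigma$ and non-constant warp factor is locally the solution \eqref{abelian} of \cite{FGMS}}. The same argument applies whenever the range of $x$ is bounded below by a center. In particular, the codimension-2 defects of \cite{GK} have no regular generalization with charged scalars.

\subsection{Disks in $SO(5)$ gauge group}\label{disks}
Disks evade this argument because their center is at the upper end of the range $0<x\le x_0$. At the boundary $x=0$ we require $V$ to have a finite invertible limit. This is the behavior of the disks of \cite{KK} and of the disk with finite central charge in \cite{NK}.

We identify $\mathbb R^4$ with $\mathbb C^2$ so that $J=i$. Then $x\tau_h$ is a Hermitian $2\times2$ matrix $K$, and $x\tau_c$ acts as $u\mapsto C\bar u$ with $C$ complex symmetric. In terms of $t=\ln x$, the system \eqref{tau} is autonomous:
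\begin{gather}
\frac{dK}{dt}=K-K^2-\frac{C\bar C}s,\qquad \frac{dC}{dt}=C-\frac{1+s}{2s}(KC+C\bar K),\nonumber\\
\frac{ds}{dt}=-\Theta,\qquad \Theta=(1-s)\left(\tfrac32-\tr K\right).\label{auto}
\end{gather}
At the center we have $C=0$, and we may take $K=K_0=\mathrm{diag}(b_1,b_2)$ with $b_i>0$. We define
\begin{equation}
b_0=\tfrac32-b_1-b_2,\qquad p_i=\frac{b_i}{b_0}.
\end{equation}
Since $\det V=x_0^2/(b_1b_2)$ at the center, the condition $s=0$ gives $x_0=16b_1^2b_2^2$.

The two-dimensional metric inside the bracket in \eqref{sol} is
\begin{equation}
\frac{(1-s)\,ds^2}{16\,\Theta^2s}+\frac s4\,dz^2 .
\end{equation}
A center at the upper end thus requires $b_0>0$. A local complex coordinate is $w=\sqrt s\,e^{i\varphi}$ with $\varphi=b_0z$, and the center is an $\mathbb R^2/\mathbb Z_l$ point if $\varphi$ has period $2\pi/l$.

The first equation in \eqref{tau} gives $d(\tau_h^{-1})/dx\ge1$. Hence $0<\tau_h^{-1}(0)\le x_0(K_0^{-1}-1)$, and any disk has $b_1,b_2<1$. Equivalently,
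\begin{equation}
0<p_1<2(1+p_2),\qquad 0<p_2<2(1+p_1).\label{window}
\end{equation}
We now construct disks with $C\ne0$ for $p_i$ in this range.

\paragraph{Solution near the center.}
We keep the component $C_{ij}$ only if $p_i+p_j\in l\mathbb Z$, and $K_{12}$ only if $p_1-p_2\in l\mathbb Z$. This is consistent, because these are the components invariant under the $U(2)$ symmetry $\mathrm{diag}(e^{2\pi ip_1/l},e^{2\pi ip_2/l})$ of \eqref{auto}. With $s$ as the independent variable,
\begin{equation}
s\frac{dK}{ds}=\frac{C\bar C-s(K-K^2)}\Theta,\qquad s\frac{dC}{ds}=\frac{(1+s)(KC+C\bar K)-2sC}{2\Theta}.
\end{equation}
We substitute
\begin{equation}
K_{ij}=(K_0)_{ij}+s^{1+\nu_{ij}}k_{ij},\qquad C_{ij}=s^{\frac12(p_i+p_j)}c_{ij},\qquad \nu_{ij}=\tfrac12|p_i-p_j| .
\end{equation}
Since $\Theta=b_0+O(s)$, the leading terms in the equation for $C$ cancel, and the system takes the form
\begin{equation}
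s\frac{dk_{ij}}{ds}+(1+\nu_{ij})k_{ij}=R_{ij}(s,sk,c),\qquad \frac{dc_{ij}}{ds}=\widetilde R_{ij}(s,k,c).\label{fuchs}
\end{equation}
The term $c_{im}\bar c_{mj}$ enters $R_{ij}$ with the power $s^{\min(p_i,p_j)+p_m-1}$. The only other $p$-dependent power is $s^{|p_1-p_2|}$, which occurs in terms containing $k_{12}$. For the components that we keep, these exponents are non-negative integers. Hence $R$ and $\widetilde R$ are real analytic near $s=0$.

Bounded solutions of \eqref{fuchs} with $c(0)=c^0$ are the fixed points of
\begin{equation}
k_{ij}(s)=\int_0^1\lambda^{\nu_{ij}}R_{ij}\big|_{\lambda s}\,d\lambda,\qquad c_{ij}(s)=c^0_{ij}+\int_0^s\widetilde R_{ij}\,ds' .
\end{equation}
On bounded sets of analytic functions on $|s|\le s_1$, all Lipschitz constants of this map are $O(s_1)$, except that of the first integral with respect to $c$, which is bounded. The map is therefore a contraction in the norm $\|c\|+\varepsilon\|k\|$ if we choose first $\varepsilon$ and then $s_1$ small. For each $c^0$ there is a unique analytic solution, and it depends continuously on $c^0$. Since $C/s=O(s^{-1/2})$ is integrable, \eqref{ode} then determines $V$ from $V(x_0)=\tau(x_0)^{-1/2}$.

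\paragraph{Smoothness at the center.}
We rotate the $SO(5)$ frame by $\mathrm{diag}(e^{-ip_1\varphi},e^{-ip_2\varphi})$ and take $p_1\ge p_2$. In the new frame,
\begin{equation}
C_{ij}=w^{p_i+p_j}c_{ij}(s),\qquad K_{12}=s\,w^{p_1-p_2}k_{12}(s),\qquad Q=\frac i{b_0}\frac{K-K_0}s\,s\,d\varphi .
\end{equation}
These are smooth in $w$ and $\mathbb Z_l$ invariant. By \eqref{FP}, the Hermitian part of $\widehat P$ is $-K\,ds/(2\Theta)$, and its other part is
\begin{equation}
-C\left(\frac{ds}{2s\Theta}+\frac{i\,d\varphi}{b_0}\right)=-\frac C{b_0}\frac{dw}w+\text{smooth terms}.
\end{equation}
This is smooth because $p_i+p_j\ge1$. Thus $T$, $P$ and $Q$ are smooth. In the gauge $\mc V=T^{-1/2}$, so is the gauge field $A=\mc V(P+Q)\mc V^{-1}-d\mc V\,\mc V^{-1}$.

\paragraph{Continuation to the boundary.}
The point $(K,C,s)=(0,0,1)$ is a fixed point of \eqref{auto}. The linearization has eigenvalue $1$ on $K$ and $C$, and eigenvalue $\frac32$ on $1-s$. The fixed point therefore attracts an open set of initial data as $t\to-\infty$. On such trajectories $\tau=O(x^{-\varepsilon})$ for every $\varepsilon>0$, so by \eqref{ode} $V$ has a finite invertible limit at $x=0$.

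For $c^0=0$ the solution is \eqref{abelian}, with $q_i=x_0(b_i^{-1}-1)>0$. As $x$ decreases, $K_{ii}=x/(x+q_i)$ decreases to $0$ and $s$ increases to $1$. This trajectory lies in the open set. By continuity, so do the trajectories with small $c^0$.

We conclude that \emph{for any $p_i$ obeying \eqref{window}, and any sufficiently small complex symmetric $c^0$ with $c^0_{ij}=0$ unless $p_i+p_j\in l\mathbb Z$, there is a supersymmetric disk with a $\mathbb Z_l$ center and charged scalars $C_{ij}\approx c^0_{ij}w^{p_i+p_j}$}.

For example, $l=1$ and $(p_1,p_2)=(2,1)$ allow all three $c^0_{ij}$. The value of $T$ at the center breaks $so(5)$ to $u(1)^2$, and $c^0_{11}c^0_{22}\neq0$ breaks both factors. If also $c^0_{12}\neq0$, then $K_{12}\neq0$, and the solution lies outside the truncation of \cite{BCLN}.

\subsection{Uplift to eleven dimensions}
The $S^4$ truncation \cite{S4} gives
\begin{equation}
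L^{-2}ds^2_{11}=Z^{\frac13}ds_7^2+Z^{-\frac23}\mc M_{MN}D\mu^MD\mu^N .
\end{equation}
Here $\mu^M\mu^M=1$, $D\mu=d\mu+A\mu$, $\mc M=\mc V\mc V^T$ and $Z=\mu^T\mc M^{-1}\mu$. For $N$ units of flux through $S^4$, we have $L^3=\pi N\ell_p^3$.

Writing the metric as $L^2e^{2\mc A}(ds^2_{AdS_5}+ds_6^2)$, the central charge is \cite{GOV}
\begin{equation}
a=\frac{L^9}{2^7\pi^6\ell_p^9}\int e^{9\mc A}\,\mathrm{vol}_6 .
\end{equation}
The metric $\mc M_{MN}d\mu^Md\mu^N$ has volume form $Z^{1/2}\mathrm{vol}_{S^4}$. By \eqref{frame}, the integrand is therefore $\frac14dx\wedge dz\wedge\mathrm{vol}_{S^4}$ for every solution. With $\Delta z=2\pi/(lb_0)$, we find
\begin{equation}
a=\frac{N^3x_0\,\Delta z}{192\pi}=\frac{9N^3p_1^2p_2^2}{16\,l\,(1+p_1+p_2)^3}.\label{acharge}
\end{equation}
The central charge does not depend on $c^0$. For $c^0=0$ it is the result of \cite{KK}, where the $p_i$ have the opposite sign.

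In the rest of the paper we set $c^0=0$. On the locus $\mu^1=\mu^2=0$, the four-form of \cite{S4} reduces to $L^3F^{12}\wedge\mathrm{vol}_{S^2}$, and similarly on $\mu^3=\mu^4=0$. These loci end on the singular boundary. Following the prescription of \cite{BBMN,NK}, we require their fluxes to be integers. This gives
\begin{equation}
M_i=\frac{Np_i}l\in\mathbb Z,\qquad a=\frac9{16}\,\frac{l^3N^2M_1^2M_2^2}{(N+lM_1+lM_2)^3}.\label{aflux}
\end{equation}
For $M_1=M_2$ this agrees with \cite{NK} up to an overall factor $4^5$. The factor arises because the seven-dimensional metric used there has $AdS_7$ radius $8/g$, whereas a sphere of radius $1/g$ requires $2/g$.

Finally, consider an M2-brane at the origin of global $AdS_5$ that wraps the sphere $\mu^1=\mu^2=0$ at the center of the disk. The area element of this sphere is $L^2Z^{-1/6}e^{4U}h_1^{-1}\mathrm{vol}_{S^2}$, and $e^{\mc A}=Z^{1/6}e^U$. Since $e^{5U}=2x_0$ at the center, the energy of the brane is
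\begin{equation}
\Delta_{\rm M2}=\frac{4\pi L^3}{(2\pi)^2\ell_p^3}\,\frac{e^{5U}}{h_1}=2Nb_1=\frac{3lNM_1}{N+lM_1+lM_2}.\label{M2}
\end{equation}

\section{Dual $N=1$ SCFTs}\label{dual}
We take $l=1$ and $\gcd(N,M_1)=1$, and write $S=N+M_1+M_2$.

\subsection{Deformed Argyres--Douglas theories}
The $(A_{N-1},A_{M_1-1})$ theory \cite{AD} has no flavor symmetry. Its Coulomb branch generators have dimensions $(NM_1-iN-jM_1)/(N+M_1)>1$, with integers $i,j\ge0$.

Call a positive integer a gap if it is not of the form $iN+jM_1$. By Sylvester's theorem, $g>0$ is a gap exactly when $NM_1-N-M_1-g$ is of this form. There is thus one generator $u_g$ for each gap, with dimension
\begin{equation}
\Delta_g=1+\frac g{N+M_1}.\label{spectrum}
\end{equation}
We normalize the $U(1)_r$ charge by $r(u_g)=2\Delta_g$ and denote the Cartan generator of $SU(2)_R$ by $I_3$. The known central charges \cite{ac} are equivalent to
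\begin{gather}
\Tr r=\Tr r^3=-\frac{(N-1)(M_1-1)}{N+M_1},\nonumber\\
\Tr rI_3^2=\frac{(N-1)(M_1-1)(2NM_1+2N+2M_1-1)}{12(N+M_1)}.\label{N2anom}
\end{gather}
A superpotential $W=u_g$ preserves a single $U(1)$ symmetry \cite{Giacomelli,XY,XieYan}, the R-symmetry
\begin{equation}
R=\frac r{\Delta_g}+\left(2-\frac2{\Delta_g}\right)I_3 .\label{RIR}
\end{equation}

On the gravity side, \eqref{spinor} shows that the R-symmetry is generated, up to sign, by $\frac43\partial_z$ in the gauge \eqref{sol}. In the gauge that is regular at the center, this generator contains the rotation of the $34$-plane with coefficient $\frac43b_2=2M_2/S$. For the $N=2$ disk, which has $q_2=0$, this rotation is $I_3$ \cite{BBMN}. Comparison with \eqref{RIR} gives $g=M_2$.

We are led to the following conjecture. \emph{When $M_2$ is a gap, the disk with fluxes $(N,M_1,M_2)$ is dual at large $N$, up to singlet chiral fields, to the infrared fixed point of the $(A_{N-1},A_{M_1-1})$ theory deformed by $W=u_{M_2}$.}

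At fixed $M_1/N$, only a bounded number of the allowed values of $M_2$ fail to be gaps. The $SO(2)_{\rm diag}$ disk of \cite{NK} is reached in the limit $M_2/M_1\to1$.

\subsection{Comparison with the gravity solutions}
The dictionary has no free parameters left, and it passes the following tests.

\paragraph{Range and quantization of the flux.}
The integrality of $M_2$ reproduces the spacing $1/(N+M_1)$ in \eqref{spectrum}. The second condition in \eqref{window} reads $0<M_2<2(N+M_1)$, which is
\begin{equation}
1<\Delta_{M_2}<3 .
\end{equation}
These are the unitarity bound and the condition that $W$ be relevant. At $\Delta_{M_2}=3$ we have $q_2=0$, and the solution becomes the dual \cite{BBMN} of the undeformed theory.

The first condition in \eqref{window} holds automatically if $M_1\le N$. This can always be arranged, since the Argyres--Douglas theory is symmetric in $N$ and $M_1$. Every relevant deformation $W=u_g$ therefore has a corresponding disk.

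\paragraph{Central charge.}
Equations \eqref{N2anom} and \eqref{RIR} give
\begin{align}
\Tr R&=-\frac{(N-1)(M_1-1)}S,\nonumber\\
\Tr R^3&=\frac{(N-1)(M_1-1)}{S^3}\left[M_2^2(2NM_1+2N+2M_1-1)-(N+M_1)^2\right].\label{N1anom}
\end{align}
When all three integers are large,
\begin{equation}
a=\frac3{32}\left(3\Tr R^3-\Tr R\right)\approx\frac9{16}\frac{N^2M_1^2M_2^2}{S^3},
\end{equation}
in agreement with \eqref{aflux}. The Coulomb branch multiplets contain chiral operators with $R=2(M_2+g)/S$ \cite{XieYan}, and at most $O(N)$ of these violate the unitarity bound. Each shifts $a$ by $O(1)$ when it decouples, so the leading term is unchanged. We assume that no other accidental symmetry contributes at order $N^3$.

The conjecture also accounts for the failure of $a$-maximization found in \cite{KK}. The R-symmetry is fixed by $R(W)=2$, and there is no flavor symmetry over which to extremize.

\paragraph{Wrapped M2-brane.}
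The highest Coulomb branch generator has ultraviolet dimension $NM_1/(N+M_1)$. By \eqref{RIR}, its infrared dimension is $\frac32R=3NM_1/S$. This is exactly \eqref{M2}, and it extends the corresponding match for $N=2$ disks in \cite{BBMN}.

\subsection{Anomaly matching at finite $N$}
Exchanging $M_1$ and $M_2$ is an $SO(5)$ transformation of the supergravity solution. In the field theory, it relates deformations of two Argyres--Douglas theories of different rank. The conjecture therefore predicts an infrared duality, up to singlet fields. The anomalies \eqref{N1anom} are not symmetric under this exchange, but a simple set of singlets makes them so.

We add chiral fields $X_m$ with
\begin{equation}
R(X_m)=\frac{2m}S,\qquad m=1,\ldots,M_2 .
\end{equation}
When $M_2-m$ is a gap, $X_mu_{M_2-m}$ has R-charge $2$, and we add it to $W$. In the terminology of \cite{flip}, this flips all generators lighter than $u_{M_2}$. The remaining $X_m$ are free fields, to which we assign the charges above.

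Let $\sigma=N+M_1$ and $\varpi=NM_1$. The contributions of the singlets follow from
\begin{align}
\sum_{m=1}^{M_2}(2m-S)&=-M_2(\sigma-1),\nonumber\\
\sum_{m=1}^{M_2}(2m-S)^3&=-M_2(\sigma-1)(M_2^2+\sigma^2-2\sigma).
\end{align}
Adding them to \eqref{N1anom}, we obtain $S\,\Tr R=-(\varpi-\sigma+1)-M_2(\sigma-1)$ and
\begin{align}
\frac{S^3(\Tr R^3-\Tr R)}{2M_2}&=(\varpi-\sigma+1)(M_2\varpi+M_2\sigma+\sigma)+\sigma(\sigma-1)(M_2+1)\nonumber\\
&=\varpi(M_2\varpi+S).
\end{align}
The total anomalies are therefore
\begin{align}
\Tr R&=1-\frac{1+NM_1+NM_2+M_1M_2}S,\nonumber\\
\Tr R^3-\Tr R&=\frac{2NM_1M_2\,(NM_1M_2+S)}{S^3}.\label{triality}
\end{align}
\emph{Both are invariant under all permutations of $(N,M_1,M_2)$, exactly at finite rank.} This includes the exchange predicted by supergravity.

For the triple $(3,4,5)$, the anomalies before adding the singlets are
\begin{center}
\begin{tabular}{c|c|c|c|c}
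theory & dimension of $W$ & $\Tr R$ & $\Tr R^3$ & number of singlets\\ \hline
$(A_2,A_3)$ & $12/7$ & $-1/2$ & $73/24$ & $5$\\
$(A_2,A_4)$ & $3/2$ & $-2/3$ & $82/27$ & $4$\\
$(A_3,A_4)$ & $4/3$ & $-1$ & $3$ & $3$
\end{tabular}
\end{center}
With the singlets, all three theories have $\Tr R=-3$ and $\Tr R^3=2$.

Equation \eqref{triality} suggests that the three flows end at the same interacting SCFT whenever all three deformations exist and are relevant. A possible explanation is that this SCFT describes an M5-brane on the curve $\{(\zeta^N,\zeta^{M_1},\zeta^{M_2})\}\subset\mathbb C^3$. The projections of this curve to the three coordinate planes are the Seiberg--Witten curves of the three Argyres--Douglas theories.

\section{Conclusions and discussions}\label{conclusion}
We have reduced the BPS equations for $AdS_5\times\Sigma$ solutions with non-constant warp factor, in all $CSO(p,q,5-p-q)$ gaugings and without truncation, to the matrix equation \eqref{ode}. For $SO(5)$ gauge group, the charged scalars must vanish on spindles and defects. They can be turned on for $N=1$ disks, where they leave the central charge unchanged. Our existence proof covers small values of $c^0$, and we have not determined the full allowed range.

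The identification of the dual SCFTs and the triality remain conjectures, supported by the tests of section \ref{dual}. Two points on the gravity side need further work. The first is the boundary $x=0$, which is singular in eleven dimensions. It was interpreted in \cite{KK} as an M5-brane source smeared over four directions, and we have not given a microscopic description of it. The second is that the solutions with $c^0=0$ have two more $U(1)$ isometries than the proposed duals. We expect these to be broken by a St\"uckelberg mechanism, as happens for $N=2$ disks \cite{BBMN,BCLN}. The solutions of section \ref{disks} break them explicitly, but only for special values of the fluxes.

On the field theory side, the superconformal index would provide a sharper test of the triality. It would also be useful to extend the dictionary to $l>1$ and to fluxes with common factors.

\appendix
\section{Bosonic field equations}
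Since $F$ has both legs on $\Sigma$, we have $F\wedge F=0$. The tensor field equations and Bianchi identities then hold with vanishing tensor fields, and the topological terms do not contribute. The vector field equation following from \eqref{lag} is
\begin{equation}
D\left(e^{5U}\mc V\mc F\mc V^T\right)=2e^{5U}\mc V\left([T,P_2]\,e^1-[T,P_1]\,e^2\right)\mc V^T .\label{YM}
\end{equation}
Both sides lie in the $4\times4$ block, and we remove a factor $V$ on the left and $V^T$ on the right. By \eqref{frame}, \eqref{FP} and $e^{10U}(1-s)=4x^2$, the right-hand side becomes
\begin{equation}
-\frac{2x}s[\tau,\tau_cJ]\,dx+4x^2[\tau_h,\tau_c]\,dz .\label{rhs}
\end{equation}
The left-hand side becomes $dE+\{\widehat P,E\}+[Q,E]$ with $E=-4(1-x\tau_h)J$. The commutator vanishes because $Q=x\tau_hJ\,dz$. Using \eqref{tau}, the two components are
\begin{align}
\dot E+\{\widehat P_x,E\}&=-\frac{2x}s\left(2\tau_c^2+[\tau_h,\tau_c]\right)J=-\frac{2x}s[\tau,\tau_cJ],\nonumber\\
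\{\widehat P_z,E\}&=4x^2[\tau_h,\tau_c].
\end{align}
These agree with \eqref{rhs}, so \eqref{YM} is satisfied.

Let $\mc E_{\mu\nu}$ and $\mc E_{ij}$ denote the Einstein and scalar equations. Once the vector and tensor equations hold, the Killing spinor identities \cite{KSI} give $\mc E_{\mu\nu}\gamma^\nu\epsilon=0$ and $\mc E_{ij}\Gamma^j\epsilon=0$. By symmetry, $\mc E_{\mu\nu}$ is the sum of a multiple of the $AdS_5$ metric and a tensor on $\Sigma$. The first part vanishes because $\gamma_m$ is invertible. The second part and $\mc E_{ij}$ vanish because Clifford multiplication by a non-zero real Euclidean vector is invertible.

\begin{thebibliography}{99}
\bibitem{FGMS} P. Ferrero, J. P. Gauntlett, D. Martelli and J. Sparks, ``M5-branes wrapped on a spindle'', arXiv:2105.13344.
\bibitem{BBMN} I. Bah, F. Bonetti, R. Minasian and E. Nardoni, ``Holographic duals of Argyres-Douglas theories'', arXiv:2105.11567; ``M5-brane sources, holography, and Argyres-Douglas theories'', arXiv:2106.01322.
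\bibitem{punct} C. Couzens, H. Kim, N. Kim and Y. Lee, ``Holographic duals of M5-branes on an irregularly punctured sphere'', arXiv:2204.13537; I. Bah, F. Bonetti, E. Nardoni and T. Waddleton, ``Aspects of irregular punctures via holography'', arXiv:2207.10094.
\bibitem{KN} P. Karndumri and P. Nuchino, ``Five-branes wrapped on topological disks from 7D N=2 gauged supergravity'', arXiv:2201.05037.
\bibitem{NK} P. Nuchino and P. Karndumri, ``M5-branes wrapped on topological disks from maximal 7D gauged supergravity'', arXiv:2611.31947.
\bibitem{KK} H. Kim and N. Kim, ``Gluing two discs into a spindle'', arXiv:2507.06097.
\bibitem{BCLN} P. Bomans, C. Couzens, Y. Lee and S. Ning, ``Symmetry breaking and consistent truncations from M5-branes wrapping a disc'', arXiv:2308.08616.
\bibitem{bubble} H. Lin, O. Lunin and J. Maldacena, ``Bubbling AdS space and 1/2 BPS geometries'', hep-th/0409174; Z.-W. Chong, H. L\"u and C. N. Pope, ``BPS geometries and AdS bubbles'', hep-th/0412221.
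\bibitem{Giacomelli} S. Giacomelli, ``Four dimensional superconformal theories from M5 branes'', arXiv:1409.3077.
\bibitem{XY} D. Xie and K. Yonekura, ``A search for minimal 4d N=1 SCFT'', arXiv:1602.04817; M. Buican and T. Nishinaka, ``A small deformation of a simple theory'', arXiv:1602.05545.
\bibitem{XieYan} D. Xie and W. Yan, ``A study of N=1 SCFT derived from N=2 SCFT: index and chiral ring'', arXiv:2109.04090.
\bibitem{SW} H. Samtleben and M. Weidner, ``The maximal D=7 supergravities'', hep-th/0506237.
\bibitem{PPvN} M. Pernici, K. Pilch and P. van Nieuwenhuizen, ``Gauged maximally extended supergravity in seven dimensions'', Phys. Lett. B143 (1984) 103.
\bibitem{GKW} J. P. Gauntlett, N. Kim and D. Waldram, ``M-fivebranes wrapped on supersymmetric cycles'', hep-th/0012195.
\bibitem{twist} J. Maldacena and C. Nunez, ``Supergravity description of field theories on curved manifolds and a no go theorem'', hep-th/0007018; I. Bah, C. Beem, N. Bobev and B. Wecht, ``Four-dimensional SCFTs from M5-branes'', arXiv:1203.0303.
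\bibitem{GK} M. Gutperle and N. Klein, ``A note on co-dimension 2 defects in N=4, d=7 gauged supergravity'', arXiv:2203.13839.
\bibitem{S4} H. Nastase, D. Vaman and P. van Nieuwenhuizen, hep-th/9905075 and hep-th/9911238; M. Cveti\v c, H. L\"u, C. N. Pope, A. Sadrzadeh and T. A. Tran, ``$S^3$ and $S^4$ reductions of type IIA supergravity'', hep-th/0005137.
\bibitem{GOV} J. P. Gauntlett, E. \'O Colg\'ain and O. Varela, ``Properties of some conformal field theories with M-theory duals'', hep-th/0611219.
\bibitem{AD} S. Cecotti, A. Neitzke and C. Vafa, ``R-twisting and 4d/2d correspondences'', arXiv:1006.3435; D. Xie, ``General Argyres-Douglas theory'', arXiv:1204.2270.
\bibitem{ac} A. D. Shapere and Y. Tachikawa, ``Central charges of N=2 superconformal field theories in four dimensions'', arXiv:0804.1957; D. Xie and P. Zhao, ``Central charges and RG flow of strongly-coupled N=2 theory'', arXiv:1301.0210.
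\bibitem{flip} S. Benvenuti and S. Giacomelli, ``Supersymmetric gauge theories with decoupled operators and chiral ring stability'', arXiv:1706.02225.
\bibitem{KSI} R. Kallosh and T. Ort\'in, ``Killing spinor identities'', hep-th/9306085; J. Bellor\'in and T. Ort\'in, ``A note on simple applications of the Killing spinor identities'', hep-th/0501246.
\end{thebibliography}
\end{document}
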